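\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,bm,enumerate,natbib}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\lp}{\underline{P}}
\newcommand{\lr}{\underline{R}}
\newcommand{\Hy}{\mathit{Hy}}
\newcommand{\Mn}{\mathit{Mn}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\bv}{\bm{\vartheta}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{running}{Running example}

\begin{document}
\title{Optimal representation of finitely exchangeable lower previsions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Cooman, Quaeghebeur and Miranda represent the exchangeable coherent lower previsions for a countable sequence of variables in a finite set by coherent lower previsions on polynomials. We determine exactly how much of this representation survives when only $N$ variables are judged exchangeable. For every $n\leq N$ and every set of values, finite or not, we find the largest weight with which the model for $n$ of the variables can always be represented. For $c$ values, a single representation achieves the weight $(1-n/N)^{\kappa(c-1)}$ for all $n<N$, where $\kappa=0.5422\ldots$ is best possible. The optimal weight has a closed form when $n$ divides $N$. These results also sharpen the known finite de Finetti theorems in max-relative entropy for precise probabilities. Letting $N$ grow, we recover the exact representation, now on arbitrary sets.
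\end{abstract}
\keywords{Exchangeability, lower prevision, finite de Finetti theorem, sampling without replacement, multinomial sampling, max-relative entropy.}
\maketitle

\section{Introduction}
This paper is about a subject who judges a finite number $N$ of random variables to be exchangeable. We ask to what extent his beliefs about $n$ of them can be described in terms of multinomial sampling.

For countable sequences the description is exact. This was shown by \citet{finetti} for precise models of binary variables, and by \citet{hewitt} for far more general spaces. \citet[Theorem~5]{cqm} proved it for the coherent lower previsions of \citet{walley}. Their Representation Theorem states that if the variables take values in a finite set $\X$, then there is a unique coherent lower prevision $\lr$ on the polynomials on the $\X$-simplex such that
\[
\lp^n(f)=\lr(\Mn^n(f\vert\cdot))
\]
for all $n$ and all gambles $f$ on $\X^n$. Here $\lp^n$ is the model for $n$ variables and $\Mn^n(f\vert\bt)$ is the multinomial expectation of $f$. There are later versions for sets of desirable gambles \citep{cq} and for partial exchangeability \citep{debock}, again with finitely many values.

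With only $N$ exchangeable variables, the equality generally fails. We shall say that $\lr$ \emph{represents $\lp^n$ with weight} $\lambda\in[0,1]$ if, for all gambles $f$ on $\X^n$,
\begin{equation}\label{eq:weight}
\lambda\lp^n(f)+(1-\lambda)\inf f
\leq\lr(\Mn^n(f\vert\cdot))
\leq\lambda\lp^n(f)+(1-\lambda)\sup f .
\end{equation}
Weight one is exact representation. In general, the two models differ by at most $(1-\lambda)(\sup f-\inf f)$. For precise models, \eqref{eq:weight} says that a mixture of multinomial distributions gives every event at least $\lambda$ times its probability, so that the max-relative entropy is at most $-\log\lambda$.

Much is known in the precise case. Let $c:=|\X|$ and $(N)_n:=N(N-1)\cdots(N-n+1)$. \citet{df} and \citet{stam} bounded the total variation distance and the relative entropy, respectively; see \citet{hnw} for a recent $\chi^2$ bound. The weight $(N)_n/N^n$ goes back to \citet{freedman}. It was turned into a de Finetti theorem by \citet{song} and \citet{gjk}, and it is optimal when $c\geq N$. \citet{dsw} studied the ratio of hyper-geometric to binomial probabilities with the same mean. The closest work is by \citet[Theorem~1]{ybd}, who obtain the weight $1-cn/N$, with a mixture that may depend on $n$, as the classical case of a quantum theorem. They trace that inequality to an argument of \citet{ckmr}, and observe that the order $n/N$ is tight.

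We find the optimal weight for all $n$, $N$ and $c$, for precise and imprecise models alike. The usual approach replaces an urn by the multinomial model with the same relative frequencies. That choice turns out not to be optimal, and our results rest on changing it.

The paper is organised as follows. Section~\ref{sec:prelim} reduces the problem to one about urns. In Section~\ref{sec:kappa} we construct a single representation with weight
\[
(1-n/N)^{\kappa(c-1)}>1-cn/N\quad\text{for all $n<N$,}
\]
and show that the constant $\kappa=0.5422\ldots$ cannot be lowered. Section~\ref{sec:optimal} contains the exact formula for the optimal weight. In Section~\ref{sec:evaluate} we find its infimum for each sampling fraction $n/N$, and a closed form when $n$ divides $N$. Section~\ref{sec:countable} recovers the Representation Theorem, without the assumption that $\X$ is finite. Some one-dimensional estimates are collected in an appendix.

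\section{Lower previsions, urns and weights}\label{sec:prelim}
\subsection{Exchangeable lower previsions}
Let $\X$ be any set with $c\geq2$ elements, where $c$ may be infinite. A \emph{gamble} is a bounded real-valued map. A real functional $\lp$ on a linear space of gambles containing the constants is a \emph{coherent lower prevision} if it is super-additive and non-negatively homogeneous, and satisfies $\lp(f)\geq\inf f$. It is then monotone, with $\lp(f)\leq\sup f$ and $\lp(f+\mu)=\lp(f)+\mu$ for all real $\mu$.

A coherent lower prevision $\lp^N$ on all gambles on $\X^N$ is \emph{exchangeable} if $\lp^N(\pi f-f)\geq0$ for all gambles $f$ and all permutations $\pi$ of the coordinates. For $1\leq n\leq N$, its marginal is $\lp^n(f):=\lp^N(\tilde f)$, where $\tilde f(z_1,\dots,z_N):=f(z_1,\dots,z_n)$.

\subsection{Sampling with and without replacement}
Let $\N^N$ be the set of \emph{count vectors}, the maps $\m$ from $\X$ to the non-negative integers with sum $N$. We think of $\m$ as an urn with $m_x$ balls of type $x$. The count vector of a tuple $\z$ is $\T(\z)$. Let $\Sigma$ be the set of probability mass functions on $\X$ with finite support. For $\m\in\N^N$, $\kk\in\N^n$ and $\bt\in\Sigma$, put
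\[
h_\m(\kk):=\frac{\prod_x(m_x)_{k_x}}{(N)_n}
\quad\text{and}\quad
\bt^\kk:=\prod_x\theta_x^{k_x},
\]
with $0^0:=1$. Sampling without and with replacement lead to the linear previsions
\[
\Hy^n(f\vert\m):=\sum_{\z\in\X^n}f(\z)h_\m(\T(\z))
\quad\text{and}\quad
\Mn^n(f\vert\bt):=\sum_{\z\in\X^n}f(\z)\bt^{\T(\z)} .
\]
Both sums have finitely many non-zero terms. The gambles $\Mn^n(f\vert\cdot)$ on $\Sigma$, for all $n$ and $f$, form a linear space $\V$, because $f$ and $\tilde f$ give the same gamble. For finite $\X$, this is the space of all polynomials on the simplex.

The average $\hat f$ of all permuted gambles $\pi\tilde f$ equals $\Hy^n(f\vert\T(\cdot))$. If $\lp^N$ is exchangeable, then super-additivity gives $\lp^N(\hat f-\tilde f)\geq0$ and $\lp^N(\tilde f-\hat f)\geq0$, and hence
\begin{equation}\label{eq:finite}
\lp^n(f)=\lp^N\big(\Hy^n(f\vert\T(\cdot))\big).
\end{equation}
This is the argument of \citet[Theorem~2]{cqm}, which does not need $\X$ to be finite.

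\begin{lemma}\label{le:transfer}
Let $1\leq n\leq N$ and $\lambda\in[0,1]$.
\begin{enumerate}[1.]
\item Suppose a map $\bt\colon\N^N\to\Sigma$ satisfies $\lambda h_\m(\kk)\leq\bt(\m)^\kk$ for all $\m\in\N^N$ and $\kk\in\N^n$. Then for every exchangeable $\lp^N$, the coherent lower prevision $\lr(p):=\lp^N(p\circ\bt\circ\T)$ on $\V$ represents $\lp^n$ with weight $\lambda$.
\item Let $\lp^N$ be the exchangeable linear prevision $\Hy^N(\cdot\vert\m)$. If a coherent $\lr$ on $\V$ satisfies either inequality in \eqref{eq:weight} for all gambles, then $\lambda\Hy^n(f\vert\m)\leq\sup\Mn^n(f\vert\cdot)$ for all $f\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, $\Mn^n(\cdot\vert\bt(\m))-\lambda\Hy^n(\cdot\vert\m)$ is a positive linear functional of total mass $1-\lambda$. Therefore
\[
\lambda\Hy^n(f\vert\m)+(1-\lambda)\inf f\leq\Mn^n(f\vert\bt(\m))\leq\lambda\Hy^n(f\vert\m)+(1-\lambda)\sup f.
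\]
Substitute $\m=\T(\cdot)$, apply $\lp^N$ and use \eqref{eq:finite}. For the second statement, let $p:=\Mn^n(f\vert\cdot)$. Either combine the first inequality for $f$ with $\lr(p)\leq\sup p$, or the second inequality for $-f$ with $\lr(-p)\geq-\sup p$.
\end{proof}

\section{One representation for all sample sizes}\label{sec:kappa}
In this section $\X$ is finite. Let $\kappa$ be the positive solution of
\begin{equation}\label{eq:kappa}
(1+\kappa)\log(1+\kappa)-\kappa\log\kappa=1 .
\end{equation}
The left-hand side is increasing. It equals $0.9994\ldots$ at $13/24$ and $1.008\ldots$ at $11/20$, so $13/24<\kappa<11/20$. We shall add $\kappa$ balls of each type to the urn. Rules of this kind are familiar from universal coding, where \citet{kt} add $1/2$. To compare factorials with integrals, define
\[
a(t):=\int_{t+\kappa-1}^{t+\kappa}\log s\,ds-\log t,\quad t\geq1.
\]

\begin{lemma}\label{le:a}
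We have $a(1)=0$ and $a(t)\leq1/(20t)$, and $a$ is non-increasing on $[2,\infty)$.
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:kappa}. Jensen's inequality gives $a(t)\leq\log(1+(\kappa-\frac12)/t)\leq1/(20t)$. For $t\geq2$, inequality \eqref{eq:beta} in the Appendix and $\kappa>13/24$ give
\[
\frac1{e^{1/t}-1}\leq t-\frac12+\frac1{12t}\leq t+\kappa-1 .
\]
This rearranges to $a'(t)=\log\frac{t+\kappa}{t+\kappa-1}-\frac1t\leq0$.
\end{proof}

\begin{proposition}\label{prop:kappa}
Let $\m\in\N^N$ and $\theta_x:=(m_x+\kappa)/(N+c\kappa)$. Then for all $1\leq n<N$ and $\kk\in\N^n$,
\[
(1-n/N)^{\kappa(c-1)}h_\m(\kk)\leq\bt^\kk .
\]
\end{proposition}

\begin{proof}
We may assume that $\kk\leq\m$. Put $M_x:=m_x+\kappa$, $M:=N+c\kappa$, $s_x:=k_x/M_x$ and $\bar s:=n/M$. Let $\phi(s):=-\int_0^s\log(1-t)\,dt$. Since $\phi''\geq1$,
\[
J:=\sum_xM_x\phi(s_x)-M\phi(\bar s)\geq\frac12\sum_xM_x(s_x-\bar s)^2 .
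\]
Also define
\[
A:=\sum_x\sum_{j=m_x-k_x+1}^{m_x}a(j)
\quad\text{and}\quad
A_0:=\sum_{j=N-n+1}^Na(j).
\]
From the definition of $a$ and $\int_{M_x-k_x}^{M_x}\log s\,ds=k_x\log M_x-M_x\phi(s_x)$, we get
\begin{align*}
\log\frac{\prod_x(m_x)_{k_x}}{\bt^\kk}&=\int_{M-n}^M\log s\,ds-J-A,\\
\log(N)_n&=\int_{N-n+\kappa}^{N+\kappa}\log s\,ds-A_0 .
\end{align*}
The two integrals differ by $\int_\kappa^{c\kappa}L(s)\,ds$, where $L(s):=\log\frac{N+s}{N-n+s}$ is decreasing. So
\begin{equation}\label{eq:ratio}
\log\frac{h_\m(\kk)}{\bt^\kk}\leq\kappa(c-1)L(\kappa)-J+A_0-A ,
\end{equation}
and we must bound the right-hand side by $\kappa(c-1)L(0)$.

Let $q$ be the number of types with $k_x=m_x\geq1$. Then $q\leq n$, and $q\leq c-1$ because $n<N$. The index $j=1$ occurs $q$ times in $A$ and contributes nothing. List the other $n-q$ indices type by type, increasingly within each type. The list for type $x$ starts at $\max\{m_x-k_x,1\}+1\leq N-n+1$ and proceeds in steps of one. Hence the $i$-th index overall lies between $2$ and $N-n+i$. By Lemma~\ref{le:a},
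\begin{equation}\label{eq:deficit}
A_0-A\leq\sum_{j=N-q+1}^Na(j)\leq\frac{q}{20(N-n+1)} .
\end{equation}

If $n\leq N/4$, then $\bar s\leq1/4$, while each of these $q$ types has $s_x\geq1/(1+\kappa)>0.64$ and $M_x>3/2$. So $J\geq\frac34(0.39)^2q\geq q/20$, which absorbs \eqref{eq:deficit}.

If $n>N/4$, use $\log t\geq1-1/t$ to find that
\[
\kappa(c-1)[L(0)-L(\kappa)]\geq\frac{\kappa^2(c-1)n}{N(N-n+\kappa)}\geq\frac{q}{16(N-n+1)},
\]
which again absorbs \eqref{eq:deficit}. In both cases \eqref{eq:ratio} gives the result.
\end{proof}

\begin{theorem}[Representation theorem with a finite horizon]\label{theo:kappa}
Let $\X$ be finite. For every exchangeable coherent lower prevision $\lp^N$, there is a coherent lower prevision $\lr$ on $\V$ that represents $\lp^n$ with weight
\[
(1-n/N)^{\kappa(c-1)}
\]
for all $1\leq n<N$ simultaneously. For each $c\geq2$, the statement becomes false if $\kappa$ is replaced by a smaller constant, even when $\lp^N$ is linear and $\lr$ may depend on $n$.
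\end{theorem}

\begin{proof}
Existence follows from Proposition~\ref{prop:kappa} and Lemma~\ref{le:transfer}. For optimality, take $\m=(1,\dots,1,N-c+1)$, and let $f$ be the indicator of the tuples with count vector $\kk=(1,\dots,1,n-c+1)$. The polynomial $\Mn^n(f\vert\cdot)$ is largest at $\kk/n$. As $N\to\infty$ and $n/N\to\alpha:=1/(1+\kappa)$,
\[
\Hy^n(f\vert\m)=\frac{(n)_{c-1}}{(N)_{c-1}}\to\alpha^{c-1}
\quad\text{and}\quad
\sup\Mn^n(f\vert\cdot)=\frac{(n)_{c-1}}{n^{c-1}}\Big(1-\frac{c-1}n\Big)^{n-c+1}\to e^{1-c}.
\]
By Lemma~\ref{le:transfer}, the attainable weights have limit superior at most $(e\alpha)^{1-c}$. By \eqref{eq:kappa}, this number equals $(1-\alpha)^{\kappa(c-1)}$.
\end{proof}

\begin{running}
Let $\X=\{0,1\}$. An urn with $s$ successes is replaced by a coin with success probability $(s+\kappa)/(N+2\kappa)$. If half of the variables are observed, the weight is $2^{-\kappa}>0.68$, whatever the value of $N$. The weight $1-cn/N$ is then zero, and $(N)_n/N^n$ is exponentially small in $N$. $\lozenge$
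\end{running}

\section{The optimal weight}\label{sec:optimal}
We now let $\X$ be arbitrary again, fix $1\leq n\leq N$, and look for the best multinomial model for each urn. For integer $m\geq0$ and real $0\leq y\leq m$, let
\[
\ell(m,y):=\int_0^y\log(m-\lfloor s\rfloor)\,ds
\quad\text{and}\quad
g(m,y):=\ell(m,y)-y\log y .
\]
Thus $\ell(m,\cdot)$ interpolates linearly between the numbers $\log(m)_k$, and $g(m,\cdot)$ is strictly concave. Define
\begin{equation}\label{eq:C}
C_n(\m):=\frac{n^n}{(N)_n}\exp\max\Big\{\sum_xg(m_x,y_x)\colon0\leq y_x\leq m_x,\ \sum_xy_x=n\Big\}
\end{equation}
and
\[
C(n,N,c):=\max_{\m\in\N^N}C_n(\m).
\]
Up to relabelling, the last maximum runs over the partitions of $N$ into at most $c$ parts.

Let $\y$ be the maximiser in \eqref{eq:C} and $S$ the support of $\m$. The right derivative of $g(m,\cdot)$ at zero is $+\infty$, so $y_x>0$ on $S$. Elsewhere, the right and left derivatives are $\log\frac{m-\lfloor y\rfloor}{y}-1$ and $\log\frac{m-\lceil y\rceil+1}{y}-1$. No transfer between two coordinates can increase the sum, so there is a $\rho>0$ such that
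\begin{equation}\label{eq:kkt}
\rho(m_x-\lfloor y_x\rfloor)\leq y_x\leq\rho(m_x-\lceil y_x\rceil+1)\quad\text{for all $x\in S$}.
\end{equation}
These conditions make each $y_x$ a non-decreasing piecewise linear function of $\rho$. Finding $\y$ therefore amounts to solving the single equation $\sum_xy_x=n$.

\begin{proposition}\label{prop:urn}
Let $\m\in\N^N$ and $\bt:=\y/n$.
\begin{enumerate}[1.]
\item $h_\m(\kk)\leq C_n(\m)\bt^\kk$ for all $\kk\in\N^n$.
\item There is a gamble $f\geq0$ on $\X^n$ with $\sup\Mn^n(f\vert\cdot)=1$ and $\Hy^n(f\vert\m)=C_n(\m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in S$, the function $t\mapsto\ell(m_x,t)+t\log(\rho/y_x)$ has slope $\log(\rho(m_x-j)/y_x)$ on $(j,j+1)$. By \eqref{eq:kkt}, it attains its maximum at every point of $[\lfloor y_x\rfloor,\lceil y_x\rceil]$. Compare its values at $k_x$ and $y_x$, and sum over $x$. The terms in $\log\rho$ cancel, and for $\kk\leq\m$ we get
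\[
\sum_{x\in S}\big[\log(m_x)_{k_x}-k_x\log y_x\big]\leq\sum_{x\in S}g(m_x,y_x).
\]
This proves the first statement. It also shows that equality holds there on the set $K$ of those $\kk\in\N^n$ with $k_x\in\{\lfloor y_x\rfloor,\lceil y_x\rceil\}$ for all $x$.

For the second statement, we need a suitable mass function $w$ on $K$ with mean $\y$. Let $F$ be the set of types where the fractional part $t_x$ of $y_x$ is non-zero, and let $d$ be the integer $\sum_{x\in F}t_x$. Write $\sigma_d$ for the $d$-th elementary symmetric polynomial in the variables indexed by $F$. If $F$ is empty, take $\sigma_d:=1$, and let $w$ be the point mass at $\y$.

Otherwise, $(t_x)_{x\in F}$ lies in the relative interior of the convex hull of the indicators of the $d$-element subsets of $F$. Hence $\log\sigma_d(\mathbf b)-\sum_{x\in F}t_x\log b_x$ attains its minimum at some positive vector $\mathbf b$. Stationarity says that
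\[
w(\kk):=\frac1{\sigma_d(\mathbf b)}\prod_{x\in F}b_x^{k_x-\lfloor y_x\rfloor},\quad\kk\in K,
\]
has mean $\y$. This is the maximum entropy sampling design of \citet{cdl}.

Now consider
\[
p(\bv):=\sum_{\kk\in K}w(\kk)\frac{\bv^\kk}{\bt^\kk}.
\]
It is a positive multiple of $\prod_x\vartheta_x^{\lfloor y_x\rfloor}\,\sigma_d\big((b_x\vartheta_x/\theta_x)_{x\in F}\big)$. For $d\geq1$, the function $\sigma_d^{1/d}$ is concave on the positive orthant \citep{ml}. So $\log p$ is concave on $(0,\infty)^S$. At $\bt$ it vanishes, and all its partial derivatives equal $y_x/\theta_x=n$. Therefore
\[
\log p(\bv)\leq n\Big(\sum_{x\in S}\vartheta_x-1\Big),
\]
and by continuity $\sup_\Sigma p=p(\bt)=1$.

Finally, let $\nu(\kk)$ be the number of tuples with count vector $\kk$. Put $f(\z):=w(\kk)/(\nu(\kk)\bt^\kk)$ when $\T(\z)=\kk\in K$, and $f(\z):=0$ otherwise. Then $\Mn^n(f\vert\cdot)=p$, and
\[
\Hy^n(f\vert\m)=\sum_{\kk\in K}w(\kk)\frac{h_\m(\kk)}{\bt^\kk}=C_n(\m).\qedhere
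\]
\end{proof}

Together with Lemma~\ref{le:transfer}, the two statements give our main result.

\begin{theorem}[Optimal representation theorem]\label{theo:optimal}
Let $\X$ be any set with $c\geq2$ elements, and let $1\leq n\leq N$. For every exchangeable coherent lower prevision $\lp^N$, some coherent lower prevision on $\V$ represents $\lp^n$ with weight $1/C(n,N,c)$. There is an exchangeable linear prevision for which neither inequality in \eqref{eq:weight} can be achieved with a larger weight.
\end{theorem}

For finite $\X$, the gamble $\Hy^n(f\vert\cdot)$ on $\N^N$ lists the Bernstein coefficients $b_p^N$ of degree $N$ of the polynomial $p=\Mn^n(f\vert\cdot)$. The proof of \citet{cqm} relies on the convergence of the range of $b_p^N$ to the range of $p$. Proposition~\ref{prop:urn} gives a sharp quantitative form of this: $\max b_p^N\leq C(n,N,c)\max p$ whenever $f\geq0$.

\section{Evaluating the optimal weight}\label{sec:evaluate}
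\subsection{Many possible values}\label{sec:many}
Since $\ell(m,y)\leq y\log m$, the log-sum inequality gives $\sum_xg(m_x,y_x)\leq n\log(N/n)$. If all $m_x\leq N/n$, then $\y=n\m/N$ gives equality. Hence
\begin{equation}\label{eq:many}
C(n,N,c)\leq\frac{N^n}{(N)_n},\quad\text{with equality when $c\lfloor N/n\rfloor\geq N$}.
\end{equation}
So Freedman's weight is optimal as soon as $c\geq2n-1$, however large $N$ is. For the rest of this section, $c$ is finite.

\subsection{A fixed sampling fraction}
Let $\alpha:=n/N<1$ and $r:=1/\alpha$. We add a linear function to $g$:
\[
v(m,y):=g(m,y)+y-y\log(r-1)+m\log(1-\alpha).
\]
Because $\sum_xm_x=N$ and $\sum_xy_x=n$, the definition \eqref{eq:C} becomes
\begin{equation}\label{eq:v}
\log C_n(\m)=\max_\y\sum_xv(m_x,y_x)-v(N,n).
\end{equation}
At integer points, $\exp v$ is the ratio of a binomial to a Poisson probability. Let
\[
\Lambda(\alpha):=\sup_{m\geq k\geq1}\exp v(m,k)
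=\sup_{m\geq k\geq1}\frac{\binom mk\alpha^k(1-\alpha)^{m-k}}{e^{-k}k^k/k!}.
\]
In the Appendix we construct an increasing concave function $u$ on $[0,\infty)$ with the following properties.
\begin{enumerate}[U1.]
\item If $m\geq ry$, then $v(m,y)\leq u(y)$. Equality holds when $y$ is an integer and $m=ry$.
\item $v(m,y)\leq\log\Lambda(\alpha)$ for all $m$ and all real $y\in[0,m]$. Moreover, $\Lambda(\alpha)\geq(1-\alpha)^{-1/2}$, with equality when $r$ is an integer.
\item Let $\hat u$ be the concave function on $\mathbb R$ that agrees with $u$ at the positive integers, and is linear between them and on $(-\infty,2]$. If $r$ is an integer, then $v(m,y)\leq\hat u(2y-m/r)$ for all $m$ and $y$.
\end{enumerate}

\begin{theorem}\label{theo:fraction}
For all $1\leq n<N$,
\[
C(n,N,c)\leq\Lambda(n/N)^{c-1}.
\]
If $N\to\infty$ with $n/N=\alpha$ fixed, then $C(n,N,c)\to\Lambda(\alpha)^{c-1}$. When $1/\alpha$ is an integer, this limit equals $(1-\alpha)^{-(c-1)/2}$.
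\end{theorem}

\begin{proof}
In \eqref{eq:v} we have $\sum_x(m_x-ry_x)=0$, so some type has $m_x\geq ry_x$. For that type, U1 gives $v(m_x,y_x)\leq u(y_x)\leq u(n)=v(N,n)$. Each of the other $c-1$ types contributes at most $\log\Lambda(\alpha)$, by U2. This proves the bound.

For the limit, fix integers $m\geq k\geq1$, and put $m':=(c-1)m$ and $k':=(c-1)k$. Give $c-1$ types the values $(m_x,y_x)=(m,k)$, and the last type the remainder. For large $N$, this shows that
\[
\log C(n,N,c)\geq(c-1)v(m,k)+v(N-m',n-k')-v(N,n).
\]
The exponential of the last difference is
\[
\frac{(N-n)_{m'-k'}}{(N)_{m'}}\cdot\frac{n^ne^{-k'}}{(n-k')^{n-k'}}\cdot\frac{(r-1)^{k'}}{(1-\alpha)^{m'}},
\]
which tends to one. Now take the supremum over $m$ and $k$. The final claim is part of U2.
\end{proof}

The factor $(1-\alpha)^{-1/2}$ also appears as the limiting maximal ratio of binomial to Poisson probabilities with equal means, a result of Antonelli and Regoli discussed by \citet{dsw}. It is not the answer for every $\alpha$: for instance, $\Lambda(2/3)\geq2e/3>\sqrt3$.

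\subsection{When $n$ divides $N$}
In this case both maximisations can be carried out, and a worst urn is as balanced as divisibility by $N/n$ allows.

\begin{theorem}\label{theo:closed}
Let $N=rn$ for some integer $r\geq1$. Write $n=k_1+\dots+k_c$, with non-negative integers $k_x$ that differ by at most one. Then
\[
C(n,N,c)=\frac{N^n}{(N)_n}\prod_{x=1}^c\frac{(rk_x)_{k_x}}{(rk_x)^{k_x}} .
\]
\end{theorem}

\begin{proof}
The right-hand side is the value obtained in \eqref{eq:C} for $\m=r\kk$ and $\y=\kk$, so it is a lower bound. If $c\geq n$, it equals $N^n/(N)_n$, and \eqref{eq:many} applies.

If $r=1$, then necessarily $\y=\m$. The sequence $\log(m!/m^m)$ has decreasing increments $m\log\frac m{m+1}$, so the balanced urn is a maximiser.

Finally, let $r\geq2$ and $c<n$. For any $\m$ and $\y$ we have $\sum_x(2y_x-m_x/r)=n$. By U3 and Jensen's inequality,
\[
\sum_xv(m_x,y_x)\leq c\,\hat u(n/c)=\sum_xu(k_x)=\sum_xv(rk_x,k_x).
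\]
The first equality holds because $n/c\geq1$, and the second follows from U1.
\end{proof}

\begin{running}
For binary variables with $n=3$ and $N=6$, Theorem~\ref{theo:closed} gives the optimal weight $20/27$, and $(4,2)$ is a worst urn. Relative frequencies do not achieve this weight: for the urn $(5,1)$, the coin $(5/6,1/6)$ only gives $25/36$. The best coin for that urn is $(3/4,1/4)$, which gives $27/32$. For $N=2n$ and $n\to\infty$, the optimal weight tends to $1/\sqrt2$. $\lozenge$
\end{running}

\section{Countable sequences in an arbitrary set}\label{sec:countable}
A family $\lp^n$, $n\geq1$, is \emph{time consistent} if $\lp^n$ is the marginal of $\lp^N$ whenever $n\leq N$. For such a family we can let the horizon grow. Only Freedman's weight is needed for this, as in the passage to the limit of \citet{df}. Working with finitely supported mass functions lets us treat all gambles, without measurability assumptions or products of finitely additive probabilities.

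\begin{theorem}[Representation theorem for countable sequences]\label{theo:countable}
Let $\X$ be any set, and let $\lp^n$, $n\geq1$, be a time consistent family of exchangeable coherent lower previsions. Then there is a unique coherent lower prevision $\lr$ on $\V$ such that $\lp^n(f)=\lr(\Mn^n(f\vert\cdot))$ for all $n$ and all gambles $f$ on $\X^n$. Conversely, every coherent $\lr$ on $\V$ defines such a family.
\end{theorem}

\begin{proof}
Let $\lr_N(p):=\lp^N(p(\T(\cdot)/N))$. Since $(m_x)_{k_x}\leq m_x^{k_x}$, Lemma~\ref{le:transfer} shows that $\lr_N$ represents $\lp^n$ with weight $(N)_n/N^n$ for all $n\leq N$. This weight tends to one as $N\to\infty$, so $\lr_N(\Mn^n(f\vert\cdot))\to\lp^n(f)$. Thus $\lr_N$ converges point-wise on $\V$. Point-wise limits preserve coherence, so the limit $\lr$ has the required properties. It is unique because every element of $\V$ has the form $\Mn^n(f\vert\cdot)$.

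The converse holds because $\Mn^n(\cdot\vert\bt)$ is a linear prevision whose values are unaffected by permuting the coordinates or by passing from $f$ to $\tilde f$.
\end{proof}

For finite $\X$, this is Theorem~5 of \citet{cqm}.

\section{Conclusions}
The Representation Theorem for exchangeable lower previsions is the limiting case of a statement that holds for every horizon and every set of values. We have found the optimal weight in that statement. It is the same for precise and imprecise models, and Theorem~\ref{theo:kappa} gives a single explicit representation with the best possible exponent.

Two limitations remain. Outside the cases of \eqref{eq:many} and Theorem~\ref{theo:closed}, the optimal weight is given by the maximisation \eqref{eq:C}, and we do not have a closed form. Also, optimality refers to the inequalities \eqref{eq:weight}, and not to the additive error bound they imply. For additive errors and large $c$, the relative entropy bound of \citet{stam} can do better, and we have not determined the best constants there.

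\appendix
\section{Estimates for a single type}
Here we prove U1--U3. Fix a real $r>1$ and let $\alpha=1/r$. Let $\tilde v(m,y)$ be defined like $v(m,y)$, but with $\ell(m,y)$ replaced by $\log\Gamma(m+1)-\log\Gamma(m-y+1)$, so that $m$ may be real. This expression is concave in $y$ and agrees with $\ell$ at integer points. Hence $v\leq\tilde v$, with equality for integer $y$. We define
\[
u(y):=\tilde v(ry,y),
\]
which is continuous on $[0,\infty)$, with $u(0)=0$.

The function
\begin{equation}\label{eq:beta}
\beta(t):=\frac1{e^t-1}-\frac1t+\frac12=\sum_{j\geq1}\frac{2t}{t^2+4\pi^2j^2}\leq\frac t{12},\quad t>0,
\end{equation}
is increasing, since $\beta'(t)=t^{-2}-(2\sinh(t/2))^{-2}>0$. Binet's formula \citep[Section~12.31]{ww} states that for $z>0$,
\[
\log\Gamma(z+1)=(z+\tfrac12)\log z-z+\tfrac12\log2\pi+\int_0^\infty\beta(t)e^{-zt}\frac{dt}t .
\]
With $u_\infty:=-\frac12\log(1-\alpha)$, it gives for $y>0$
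\[
u_\infty-u(y)=\int_0^\infty\beta(t)\big(e^{-(r-1)yt}-e^{-ryt}\big)\frac{dt}t
=\int_0^\infty\Big[\beta\Big(\frac t{r-1}\Big)-\beta\Big(\frac tr\Big)\Big]e^{-yt}\frac{dt}t .
\]
The second integral shows that $u$ is increasing and concave. The first one, with \eqref{eq:beta}, shows that
\begin{equation}\label{eq:tail}
0\leq u_\infty-u(y)\leq\frac1{12r(r-1)y}.
\end{equation}

\begin{proof}[Proof of U1]
The case $y=0$ is immediate, as is the statement about equality. We have $(\log\Gamma)''(s+1)=\sum_{i\geq1}(s+i)^{-2}\leq1/s$. So for $m\geq ry>0$,
\[
\partial_m\tilde v(m,y)\leq\log\frac m{m-y}+\log(1-\alpha)\leq0 .
\]
Hence $v(m,y)\leq\tilde v(m,y)\leq\tilde v(ry,y)=u(y)$.
\end{proof}

\begin{proof}[Proof of U2]
For integer $k\geq1$, the function $\tilde v(\cdot,k)$ is concave on $(k-1,\infty)$, and
\begin{equation}\label{eq:ends}
\tilde v(rk-1,k)=\tilde v(rk,k)=u(k).
\end{equation}
The interval $[rk-1,rk]$ contains an integer $m\geq k$, so $\log\Lambda(\alpha)\geq u(k)$. Letting $k$ grow, we get $\log\Lambda(\alpha)\geq u_\infty$.

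Now fix an integer $m\geq1$; for $m=0$ we simply have $v(0,0)=0$. The maximiser $y_0$ of $v(m,\cdot)$ is characterised by \eqref{eq:kkt} with $\rho=1/(r-1)$. There are two cases.

If $rk-1\leq m\leq rk$ for some integer $k\geq1$, then $y_0=k$, and $v(m,y_0)\leq\log\Lambda(\alpha)$ by definition.

Otherwise $rj<m<r(j+1)-1$ for some integer $j\geq0$. Then $y_0=(m-j)/(r-1)$ and
\[
v(m,y_0)=\sum_{i=0}^{j-1}\log\frac{m-i}{m-j}+\frac{m-j}{r-1}+m\log(1-\alpha).
\]
The right-hand side is a convex function of real $m\in[rj,r(j+1)-1]$. At the end points it equals $\tilde v(rj,j)=u(j)$ and $\tilde v(r(j+1)-1,j+1)=u(j+1)$. As $y_0$ is affine in $m$ and runs from $j$ to $j+1$, we get
\begin{equation}\label{eq:chord}
v(m,y_0)\leq(j+1-y_0)u(j)+(y_0-j)u(j+1)\leq u_\infty\leq\log\Lambda(\alpha).
\end{equation}

If $r$ is an integer, the first case forces $m\in\{rk-1,rk\}$, so that $v(m,y_0)=u(k)$ by \eqref{eq:ends}. Then $v\leq u_\infty$ everywhere, and $\log\Lambda(\alpha)=u_\infty$.
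\end{proof}

\begin{proof}[Proof of U3]
Let $r\geq2$ be an integer and $b:=r(r-1)$. Concavity gives $\hat u(0)\geq u(0)=0$, which settles the case $m=0$. For $m\geq1$, it also follows, using \eqref{eq:ends} and \eqref{eq:chord}, that $v(m,y_0)\leq\hat u(y_0)$.

Put $w:=2y-m/r$. If $w\geq y_0$, we are done, since $\hat u$ is increasing. So assume that $w<y_0$. It suffices to show that
\[
D:=v(m,y_0)-v(m,y)\geq\hat u(y_0)-\hat u(w).
\]
For integers $k\geq2$, concavity and \eqref{eq:tail} give
\[
u(k)-u(k-1)\leq\frac{u(k)-u(k/2)}{k/2}\leq\frac1{3bk^2}.
\]
Therefore
\begin{equation}\label{eq:slope}
\hat u(y_0)-\hat u(w)\leq\frac{y_0-w}{3b\max\{2,w\}^2}.
\end{equation}

Write $m=rj+i$ with $0\leq i<r$. Then $y_0=j+i/(r-1)$ and $\tau:=y_0-m/r=i/b$. With $\epsilon:=y_0-y$, we have $2\epsilon-\tau=y_0-w>0$, so $\epsilon>0$. Let $\delta\geq0$ be the left derivative of $v(m,\cdot)$ at $y_0$. Since $v(m,y)+y\log y$ is concave in $y$,
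\[
D\geq\delta\epsilon+\frac{\epsilon^2}{2y_0}.
\]
If $i\geq1$, then $\epsilon^2\geq\tau(2\epsilon-\tau)\geq(y_0-w)/b$. If $i=0$, then $2\epsilon=y_0-w$ and $\delta=\log\big(1+\frac1{(r-1)y_0}\big)\geq\frac1{ry_0}$. In both cases,
\[
D\geq\frac{y_0-w}{2by_0}.
\]
This dominates the right-hand side of \eqref{eq:slope} if $y_0\leq6$, and also if $y_0>6$ and $w\geq y_0/3$.

In the remaining case, $2\epsilon\geq y_0-w>2y_0/3$. Then $D\geq\epsilon^2/(2y_0)\geq\epsilon/6\geq(y_0-w)/12$, which again dominates the right-hand side of \eqref{eq:slope}.
\end{proof}

\end{document}
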